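\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}

\title{\bf The correction term in the $T^2$-formula\\ for rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\m{{\mathfrak m}}
\def\C{{\mathbb C}}\def\PP{{\mathbb P}}
\def\cO{{\cal O}}\def\cE{{\cal E}}\def\cI{{\cal I}}\def\cM{{\cal M}}
\def\cP{{\cal P}}\def\cQ{{\cal Q}}\def\cR{{\cal R}}\def\cT{{\cal T}}
\def\cW{{\cal W}}\def\cD{{\cal D}}
\def\hX{\widehat X}\def\tX{\widetilde X}
\def\red{{\rm red}}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Ext}{Ext}
\def\cExt{{\cal E}xt}
\newcommand{\neu}[1]{\refstepcounter{subsection}\label{#1}\medskip
  \noindent{\bf(\thesubsection)}\enspace\ignorespaces}
\newenvironment{stat}[1]{\medbreak\noindent{\bf #1.}\enspace\slshape}{\par\medbreak}
\newcommand{\head}[1]{\medbreak\noindent{\sl #1\/}.\enspace}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
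\parskip=\smallskipamount

\begin{document}
\maketitle

Let $X$ be a rational surface singularity of multiplicity $d\geq3$, with
blow-up $\hX$. {\sc Stevens} \cite{S2} proved that for $i>2$ the difference
$\dim T^i_X-\dim T^i_{\hX}$ depends only on $d$. For $i=2$ his theorem, like
the earlier one of {\sc Christophersen} and {\sc Gustavsen} \cite{CG},
contains an unknown term:
$$
\dim T^2_X=(d-1)(d-3)+\dim T^2_{\hX}+c(X)\;.
$$
The same term occurs in the formula for $T^1$. In this note we compute it from
the resolution graph for large classes of singularities, and we determine
exactly in which multiplicities this is always possible.

It is known that $c(X)=0$ for reduced fundamental cycle \cite{JS2}, for
quotient singularities \cite{BC}, for determinantal singularities \cite{dJ}
and for quadruple points \cite{JS1,S1}. Further partial results are in
\cite[Section 4]{CG}. The closest earlier work is that of {\sc Gustavsen}
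\cite{G}. He assumes that the fundamental cycle $Z$ is reduced on all curves
other than $(-2)$-curves, and bounds $c(X)$ by the number of
$(-2)$-configurations with three neighbours. He proves equality if $Z$ is
negative on all those curves; then $\hX$ has only double points.

We make no assumption on $Z$. Our main results are the following.
\begin{itemize}
\item[1)] For every $X$ one has $c(X)\leq c(\Gamma)$, where
$$
c(\Gamma)=\max_D\,\bigl(-2\,C\cdot D-\chi(\cO_D)-\ell(D)\bigr)
$$
is an invariant of the resolution graph $\Gamma$, defined in (\ref{def}).
Equality holds if $\hX$ has only quotient singularities and triple points, so
in particular whenever $T^2_{\hX}=0$ (Theorem \ref{formula}).
\item[2)] For $d=5$, whatever the singularities of $\hX$, the term $c(X)$ is
$0$ or $1$, and an explicit condition on $\Gamma$ decides which
(Theorem \ref{five}).
\item[3)] The graph determines $\dim T^2_X$ for all rational singularities of
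multiplicity $d$ if and only if $d\leq5$. For each $d\geq6$ a single quadruple
point on $\hX$ suffices to make $c(X)$ vary (Theorem \ref{sharp}).
\end{itemize}

All three come from a description of $c(X)$ which is valid without hypotheses:
it is the dimension of the space of forms $\sum x_j\beta_j$ modulo
$\m^2\omega_X$, where the $\beta_j\in\omega_X$ satisfy
$\sum dx_j\otimes\beta_j=0$ (Theorem \ref{syz}). Outside the ranges 1) and 2)
this description is exact, but from the graph we obtain only upper and lower
bounds.

We start from the expression for $c(X)$ in \cite{S2} and dualise it. The use of
$\Omega\otimes\omega$ to dualise $T^1$ goes back to {\sc Behnke} and
{\sc Kn\"orrer} \cite{BK}. Passing from $\hX$ to a model with only double
points is a step in \cite{G}, and quadruple points are studied through their
canonical model in \cite{S1}.

\section{Partial resolutions}

\neu{not}
We work over $\C$, with small Stein representatives. Let $\m$ be the maximal
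ideal of $X$, and $\tX$ the minimal resolution, with exceptional curves $E_i$,
fundamental cycle $Z$ and canonical divisor $K$. We use the following facts
\cite{A,Li}. One has $\m\cO_{\tX}=\cO(-Z)$, $Z^2=-d$, $K\cdot Z=d-2$ and
$H^0(\cO_Z)=\C$. Every positive cycle has $\chi\geq1$. A line bundle of
non-negative degree on all $E_i$ is globally generated and has no $H^1$; it is
trivial if all degrees vanish. For two such bundles multiplication of global
sections is surjective. On a partial resolution $H^2$ vanishes, so a coherent
sheaf which is globally generated outside a finite set has no $H^1$.

The blow-ups of $\m$, of $\omega_X$ and of $\m\omega_X$ are therefore normal.
We call them $\hX$, $X'$ and $\hX'$. They are obtained from $\tX$ by
contracting the curves on which $Z$, respectively $K$, respectively both, have
degree zero. The surfaces $X'$ and $\hX'$ have only rational double points;
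they are the {\sl canonical models\/} of $X$ and $\hX$. On $\hX$ and on $\hX'$
the ideal $\m$ defines a Cartier divisor $C$, and for $k\geq0$
$$
H^0(\omega(-kC))=\m^k\omega_X\;,\qquad H^1(\omega(-kC))=0\;.
$$
We have $X'\subset\PP^{d-2}\times\C^{d+1}$ with $\omega_{X'}=\cO(1)$. Let $F$
be the scheme-theoretic fibre over the singular point. Its structure sheaf is
the direct image of $\cO_Z$, and its homogeneous coordinate ring is
$\bigoplus H^0(\cO_Z(kK))$. So $F$ is an arithmetically Cohen--Macaulay curve
of degree $d-2$ and genus $0$, spanning $\PP^{d-2}$. For another rational
singularity $Y$ we write $d_Y$, $Z_Y$, $Y'$, $F_Y$.

\neu{known}
A general projection $X\to S=\C^2$ induces a finite map $\hX\to\widehat S$ to
the blown-up plane. By \cite[(3.2), (3.5)]{S2}
\begin{equation}\label{cdef}
c(X)=\dim H^1\bigl(\hX,\cT^1(\hX/\widehat S;\cO_{\hX})(C)\bigr)\;.
\end{equation}
Put $\cod X=\dim T^1_X-h^1(\Theta_{\tX})$, the codimension of the Artin
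component in $T^1_X$. By \cite{CG} and \cite[(4.1)]{S2}
\begin{equation}\label{sums}
\dim T^2_X=\sum_Y\bigl((d_Y-1)(d_Y-3)+c(Y)\bigr),\quad
\cod X=\sum_Y\bigl(d_Y-3+c(Y)\bigr),
\end{equation}
where $Y$ runs through the infinitely near singularities of multiplicity at
least three, $X$ included.

\neu{M}
On a normal surface $R{\cal H}om(\omega,\omega)=\cO$, and $\omega$ is
invertible outside a finite set. Hence for coherent $\cQ$
\begin{equation}\label{ext}
\cExt^1(\cQ,\cO)=\cExt^1(\cQ\otimes\omega,\omega)\;,
\end{equation}
and the right hand side does not change if $\cQ\otimes\omega$ is divided by a
subsheaf of finite length.

For a germ $Y$ let $M_Y$ be $\Omega_Y\otimes\omega_Y$ modulo torsion. We regard
its elements as meromorphic tensors. As $Y'$ has only normal hypersurface
singularities, $\Omega_{Y'}$ is torsion free.

\begin{stat}{Lemma}
For a rational singularity $Y$ one has $H^1(\Omega_{Y'}\otimes\omega)=0$, and
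$M_Y$ has codimension $\cod Y$ in $H^0(\Omega_{Y'}\otimes\omega)$.
\end{stat}

\head{Proof}
For double points there is nothing to prove. Otherwise consider the conormal
sequence of $Y'\subset\PP\times\C^e$,
\begin{equation}\label{conormal}
0\to N^*(1)\to\Omega_{\PP}(1)|_{Y'}\oplus\omega_{Y'}^{\oplus e}
\to\Omega_{Y'}(1)\to0\;.
\end{equation}
The coordinates of $\PP$ generate $\omega_Y$, so by the Euler sequence the
middle term has no $H^1$. This gives the first claim.

Let $U$ be the smooth part of $Y$ and $V=H^0(U,\Omega\otimes\omega)$. By
(\ref{ext}) and local duality, $T^1_Y$ is dual to $V/M_Y$. In the same way
$\Ext^1(\Omega_{Y'},\cO)$ is dual to $H^1_{F_Y}(\Omega_{Y'}(1))$, which is
$V/H^0(\Omega_{Y'}(1))$ by the first claim. The dimension of
$\Ext^1(\Omega_{Y'},\cO)$ is $h^1(\Theta_{Y'})$ plus the Tjurina numbers of
the double points, and this is $h^1(\Theta_{\widetilde Y})$ by \cite{BW}.
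\qed

\section{The correction term}

\neu{dual}
We denote a local equation of $C$ by $x$. Let $\cM$ be
$\Omega_{\hX}\otimes\omega_{\hX}$ modulo torsion, and put
$$
\cW=\{\alpha\in\omega_{\hX}(-C)\mid dx\otimes\alpha/x^2\in\cM\}\;,\qquad
W=H^0(\cW)/\m^2\omega_X\;.
$$
The sheaf $\cW$ is independent of the choice of $x$ and contains
$\omega(-2C)$. So $W=H^0(\cW/\omega(-2C))$. At a general point of $C$ the form
$dx/x$ has a simple pole, so $\cW\subset\omega(-C-C_\red)$.

\begin{stat}{Proposition}
$c(X)=\dim W$.
\end{stat}

\head{Proof}
Take local coordinates $(x,\eta)$ on $\widehat S$, with $x=0$ the exceptional
curve, and let $\cP=\cM/(dx\otimes\omega+d\eta\otimes\omega)$. This is the
quotient of $\Omega_{\hX/\widehat S}\otimes\omega$ by a subsheaf of finite
length. It has no such subsheaves itself, because $\cM$ is torsion free and
$\omega$ has depth two. So $\cExt^i(\cP,\omega)$ vanishes for $i\neq1$, and by
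(\ref{ext}) it equals $\cT^1(\hX/\widehat S;\cO)$ for $i=1$. The group in
(\ref{cdef}) is therefore $\Ext^2(\cP(-C),\omega)$, which is dual to
$H^0_C(\cP(-C))$.

A germ of $\cP$ with support in $C$ is represented by an element
$dx\otimes\gamma_1+d\eta\otimes\gamma_2$ of $\cM$, where the $2$-forms
$\gamma_i$ are regular outside $C$. At a general point of $C$ there are
coordinates $(u,\eta)$ with $x=u^r$. There $\gamma_2$ and $x\gamma_1$ are
regular, so by reflexivity they lie in $\omega$. Hence
$\alpha\mapsto(dx/x)\otimes\alpha$ identifies $\cW/\omega(-2C)$ with the
subsheaf of $\cP(-C)$ supported on $C$. This map does not depend on the chart
of $\widehat S$.
\qed

\neu{syz}
The space $W$ can be described on $X$ itself. Let $x_0,\dots,x_d$ generate
$\m$.

\begin{stat}{Theorem}
The space $W\subset\m\omega_X/\m^2\omega_X$, of dimension $c(X)$, consists of
the classes $\sum x_j\beta_j$ with $\beta_j\in\omega_X$ and
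$\sum dx_j\otimes\beta_j=0$ in $M_X$.
\end{stat}

\head{Proof}
Let $\cR\subset\omega_{\hX}^{\oplus(d+1)}$ be the sheaf of relations
$\sum dx_j\otimes\beta_j=0$. In the chart $x=x_0$, $t_j=x_j/x$ we have, with
$\alpha=\sum x_j\beta_j$,
$$
\sum dx_j\otimes\beta_j
=x\Bigl(dx\otimes\alpha/x^2+\sum_{j\geq1}dt_j\otimes\beta_j\Bigr)\;.
$$
So $(\beta_j)\mapsto\alpha$ is a surjection $\cR\to\cW/\omega(-2C)$. Its kernel
$\cR_0$ is locally the sheaf of relations between $dx,dt_1,\dots,dt_d$ with
coefficients in $\omega$. It suffices to show that $H^1(\cR_0)=0$.

The minimal equations $f_1,\dots,f_N$ of $X$ have order two, and their initial
forms define the tangent cone \cite{W}. So the $f_k/x^2$ define $\hX$. The
$df_k$ therefore give a map $\omega(C)^{\oplus N}\to\cR_0$, which is
surjective at the smooth points of $\hX$, hence surjective on $H^1$. A relation
$\sum r_kf_k=0$ gives a map $\omega(2C)\to\omega(C)^{\oplus N}$ into its
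kernel. The dual of $H^1(\omega(kC))$ is $H^1_C(\cO(-kC))=\cO_X/\m^k$. So the
dual of $H^1(\cR_0)$ embeds in the space of $\lambda\in\C^N$ with
$\sum\lambda_kr_k\in\m^2$ for all relations $r$.

Modulo two general linear forms the equations can be taken as $f_{ij}=z_iz_j$,
$1\leq i,j\leq d-1$. As $d\geq3$, we can choose $k\neq j$. The relation
$z_kf_{ij}-z_jf_{ik}$ lifts to $X$, and forces $\lambda_{ij}=0$.
\qed

\neu{cor}
Let $\cI$ be the ideal sheaf of $F$ in $\PP^{d-2}$. We view
$\m\omega_X/\m^2\omega_X$ as a subspace of
$H^0(\m\omega_{X'}/\m^2\omega_{X'})$.

\begin{stat}{Corollary}
The space $W$ lies in the image of the natural map
$$
H^0(\cI/\cI^2(1))\to H^0(\m\omega_{X'}/\m^2\omega_{X'})\;.
$$
In particular $c(X)=0$ for $d\leq4$.
\end{stat}

\head{Proof}
By (\ref{conormal}) a relation $(\beta_j)$ is a section of $N^*(1)$. Represent
it locally by a function $h=h_0+\sum x_jg_j+\cdots$ vanishing on $X'$, with
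$h_0$ and the $g_j$ functions on $\PP^{d-2}$. The $h_0$ form a section of
$\cI/\cI^2(1)$. As $\beta_j=\partial h/\partial x_j$, we get
$\sum x_j\beta_j\equiv-h_0$ modulo $\m^2\omega_{X'}$. For $d=3$ we have
$\cI=0$. For $d=4$ the curve $F$ is a conic and $\cI/\cI^2(1)=\cO_F(-1)$.
\qed

By (\ref{sums}) we recover that $\cod Y=0$ for $d_Y\leq3$, and that for
$d_Y=4$ it is the number of infinitely near quadruple points.

\section{The formula}

\neu{def}
We work on $\hX'$. Let $R$ be the reduced curve contracted by $\hX'\to\hX$,
and $\cE$ the kernel of $\Omega_{\hX'}\to\Omega_R$. For a Weil divisor $D$
with $0\leq D\leq C-C_\red$ and a point $q\in C$ put
$$
\ell_q(D)=\dim\;\cO(D)_q\big/\{g\in\cO(D)_q\mid g\,dx\in\cE_q\}\;.
$$
As $gx$ vanishes on $C_\red$, this does not depend on the choice of $x$. It is
zero where $\hX'$ and $C_\red$ are smooth, so $\ell(D)=\sum_q\ell_q(D)$ is
finite.

\head{Definition}
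$\displaystyle c(\Gamma)=\max_{0\leq D\leq C-C_\red}
\bigl(-2\,C\cdot D-\chi(\cO_D)-\ell(D)\bigr)$.

\head{Example}
Suppose the germ at $q$ is $st=z^p$ with $p\geq1$, and $C$ is supported on the
two axes $z=0$. Let $r_1,r_2$ be their multiplicities in $C$, and $a_1,a_2$
those in $C-D$. We may take for $x$ a monomial. Then $g\,dx\in\cE$ for every
monomial $g\in\cO(D)$, except possibly when $gx=z^j$. In that degree $\cE$
contains only multiples of $d(z^j)$ if $j<p$, and also if $j=p$ and both axes
belong to $R$. For larger $j$ it contains $z^jds/s$ and $z^jdt/t$. So
$\ell_q(D)=0$ if $r_1=r_2$. Otherwise $\ell_q(D)$ is the number of integers $j$
with $\max(a_1,a_2)\leq j<p$, where $j=p$ is also allowed if both axes belong
to $R$.

\neu{rigid}
The numbers $C\cdot D$ and $\chi(\cO_D)$ can be read off from the graph. Indeed
$\chi(\cO_D)=\chi(\cO_{\widetilde D})$ for the smallest cycle $\widetilde D$ on
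$\tX$ with image $D$ which is non-positive on all contracted curves. The next
lemma shows that $\ell(D)$, and hence $c(\Gamma)$, also depends only on the
graph.

\begin{stat}{Lemma}
The completion of $(\hX',q)$, with the branches of $C$ through $q$, is
isomorphic to a quasi-homogeneous model determined by $\Gamma$.
\end{stat}

\head{Proof}
For a smooth point this is clear. Otherwise let $\Delta$ be the
$(-2)$-configuration over $q$, and $\Delta^+$ its union with the adjacent
curves. Suppose that $\Delta$ has a vertex of valency at least four in
$\Gamma$, or two of valency three. Take this vertex, or the path joining the
two, twice, and four neighbours once. This cycle has $\chi=0$, which is
impossible. So $\Delta^+$ is a chain, or a star with three arms and centre
$E_0\subset\Delta$, and the adjacent curves are at the ends.

A chain of $p-1$ curves of self-intersection $-2$, with a transversal disc at
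each end, contracts to $st=z^p$ with the discs as axes. To see this, choose
functions $s,t,z$ with the same divisors as in the toric model, and absorb a
unit in $s$. This settles the first case.

In the second case let the $i$-th arm contain $p_i-1\geq0$ curves of $\Delta$.
Put $\epsilon_i=0$ if it ends with an adjacent curve, and $\epsilon_i=1$
otherwise. Contract the arms of $\Delta$, and filter the structure sheaf by the
order along $E_0$. The associated graded algebra, with the branches of $C$,
depends only on the graph, as $E_0$ has only three special points. By the first
case our surface with its branches is isomorphic to this graded model locally
along $E_0$. The obstructions to gluing the isomorphisms, order by order, lie
in $H^1(E_0,\cD_k)$, $k\geq1$, where $\cD_k$ is the sheaf of derivations of
degree $k$ preserving the branches.

The multiples of the Euler field form a line bundle in $\cD_k$. This bundle and
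the quotient have degrees
$$
n_k=-k+\sum_i\Bigl\lfloor\frac k{p_i}\Bigr\rfloor\;,\qquad
n_k'=-1-k+\sum_i\Bigl\lfloor\frac{k+\epsilon_i}{p_i}\Bigr\rfloor\;.
$$
Here $\epsilon_i$ accounts for the monomial derivations in the $i$-th toric
chart which do not preserve the second axis. A rational star with centre $-2$,
whose arms have continued fractions $1/\lambda_i$, satisfies
$2k-\sum\lceil k\lambda_i\rceil\geq-1$ for all $k\geq0$ \cite{P}. For $\Delta$
we have $\lambda_i=1-1/p_i$, so $n_k\geq-1$. For $\Delta^+$ we have
$\lambda_i>1-1/p_i$ if $\epsilon_i=0$. So for all three arms
$$
\lceil(k+1)\lambda_i\rceil\geq k+1-\lfloor(k+\epsilon_i)/p_i\rfloor\;,
$$
which gives $n'_k\geq-1$. Thus $H^1(\cD_k)=0$. The resulting formal isomorphism
along $E_0$ induces one of the complete local rings at $q$.
\qed

\neu{formula}
We can now compare $c(X)$ with $c(\Gamma)$.

\begin{stat}{Theorem}
For every rational surface singularity of multiplicity $d\geq3$
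$$
c(\Gamma)-\sum_{Y\in\hX}\cod Y\;\leq\;c(X)\;\leq\;c(\Gamma)\;.
$$
If each singularity $Y$ of $\hX$ is a quotient singularity or a triple point,
then
$$
\dim T^2_X=(d-1)(d-3)+\dim T^2_{\hX}+c(\Gamma)\;.
$$
\end{stat}

\head{Proof}
On $\hX'$ put
$$
\cW_D=\{\alpha\in\omega(D-2C)\mid dx\otimes\alpha/x^2\in\cE\otimes\omega\}\;,
$$
and let $W'=H^0(\cW_{C-C_\red})/\m^2\omega_X$. The sheaf $\cW_D/\omega(-2C)$
has colength $\ell(D)$ in $\omega_D(-2C)$. Therefore
$$
-2\,C\cdot D-\chi(\cO_D)-\ell(D)=\chi(\cW_D/\omega(-2C))\leq\dim W'\;.
$$
Take the smallest $D$ with $H^0(\cW_D)=H^0(\cW_{C-C_\red})$. By minimality
$\cW_D$ is globally generated at the general point of each component of $D$.
Outside $D$ it equals the globally generated sheaf $\omega(-2C)$. So
$H^1(\cW_D)=0$, and equality holds for this $D$. Thus $\dim W'=c(\Gamma)$.

Functions on $Y$ are constant on $F_Y$, so
$M_Y\subset H^0(Y',\cE\otimes\omega)$. We get an exact sequence
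$$
0\to W\to W'\to\bigoplus_YH^0(Y',\cE\otimes\omega)/M_Y\;.
$$
By Lemma \ref{M} the summand for $Y$ has dimension at most $\cod Y$. This
proves the inequalities, and the summand vanishes if $d_Y\leq3$.

Let $Y$ be a quotient singularity with $d_Y\geq4$. Then $\cod Y=d_Y-3$
\cite{BKR}, and $F_Y$ is reduced (see \cite[Section 3]{G}). So on $Y'$ the
sheaf $\cE$ is generated by $d\m_Y$ and $\m_Y\Omega_{Y'}$, and
$H^1(\cE\otimes\omega)=0$ by Lemma \ref{M}. Hence $H^0(\cE\otimes\omega)$ has
codimension $h^0(\Omega_{F_Y}(1))$ in $H^0(\Omega_{Y'}\otimes\omega)$. Let
$F_Y$ have $\nu$ components $F_i$. As it has genus $0$, its singularities
consist of coordinate axes, and $\Omega_{F_Y}$ maps onto
$\bigoplus\Omega_{F_i}$. A point with $k$ branches contributes
$\binom k2\geq k-1$ to the length of the kernel. So
$$
h^0(\Omega_{F_Y}(1))\geq\sum(\deg F_i-1)+\nu-1=d_Y-3\;,
$$
and the summand vanishes again.
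\qed

\section{Quintuple points}

\neu{cubic}
In this section $d=5$, so $F$ is a space cubic with resolution
$$
0\to\cO(-3)^2\to\cO(-2)^3\to\cI\to0\;.
$$
The six entries of the matrix vanish at a point $p$ if and only if $F$ has
embedding dimension three at $p$; then $F$ is a cone with vertex $p$. Such
points form a linear space and are singular on $X'$, so there is at most one.

\head{Definition}
A maximal connected configuration $\Delta$ of $(-2)$-curves is {\sl thick\/} if
$Z\geq2Z_\Delta$, where $Z_\Delta$ is the fundamental cycle of $\Delta$.
\medskip

The configuration over $p\in X'$ is thick if and only if
$\m\cO_{X',p}\subset\m_p^2$, that is, if $p$ is a vertex.

\begin{stat}{Lemma}
If $F$ has no vertex, then $H^0(\cI/\cI^2(1))=0$. If it has a vertex $p$, this
space is spanned by one section, which is supported at $p$ and annihilated by
$\m_p$.
\end{stat}

\head{Proof}
The symmetric square of the resolution is a complex
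$$
0\to\cO(-6)\to\cO(-5)^6\to\cO(-4)^6\to\cI^2\to0\;.
$$
It is exact outside $p$, where $F$ is locally a complete intersection. By the
acyclicity lemma it resolves a module of positive depth at $p$, so it is exact
there too. Now $H^0(\cI/\cI^2(1))$ embeds in $H^1(\cI^2(1))$, which is the
kernel of $H^3(\cO(-5))\to H^3(\cO(-4))^6$. This kernel is dual to the space of
linear forms modulo the six entries. It has dimension $1$ if there is a vertex,
and $0$ otherwise. At a vertex the resolution is minimal, so $\cO/\cI^2$ has
depth zero. Its socle lies in $\cI/\cI^2$ and gives the section.
\qed

\neu{line}
Without a thick configuration $c(X)=0$, by Corollary \ref{cor}. Suppose from
now on that $F$ has a vertex $p$. Then $X'\to\PP^3$ is an embedding at $p$. The
ideal $\cI_p$ is generated by three quadratic forms. The equation of $X'$ has
order two, so it is a minimal generator of $\cI_p$, and $\m\cO_{X',p}$ has
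exactly two generators. The scheme-theoretic fibre over $p$ of its blow-up
$\hX'\to X'$ is therefore a curve $L\cong\PP^1$ with $C\cdot L=-1$. Moreover
$x\in\cI_L^2$, where $\cI_L=\m_p\cO_{\hX'}$.

By Corollary \ref{cor} and Lemma \ref{cubic}
$$
W\subset H^0(\omega(L-2C))/\m^2\omega_X=H^0(\omega_L(-2C))\cong H^0(\cO_L)\;.
$$
Let $\sigma$ represent a generator, and put $\gamma=\sigma/x^2$. At each point
of $L$ the form $\gamma$ generates $\omega(L)/\omega$. We have $c(X)=1$ if
$dx\otimes\gamma\in M_Y$ for all germs $Y$ of $\hX$, and $c(X)=0$ otherwise.
As $x\in\cI_L^2$, the tensor $dx\otimes\gamma$ lies in
$\Omega_{\hX'}\otimes\omega$. By Lemma \ref{M} the condition is therefore
satisfied if $d_Y\leq3$.

Let $d_Y\geq4$. As $K\cdot Z=3$, there is at most one such $Y$. On $\tX$ we
have $H^1(\cO(-Z_Y))=0$, hence $H^1(\cO(K-Z_Y))=0$, so $\omega_X$ generates
$\omega_Y$. Therefore $F_Y$ embeds in $F$. All components of $F$ pass through
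$p$, so $F_Y$ meets $L$, in a single point $p'$. If $d_Y=5$, then $F_Y=F$ and
$Y'\to X'$ is an embedding at $p'$. This is absurd, as $L$ is contracted. So
$d_Y=4$, and $F_Y$ is a conic which is singular at $p'$.

\neu{conics}
Let $Y=Y_1,\dots,Y_n$ be the successive infinitely near quadruple points, so
that $\cod Y=n$.

\begin{stat}{Lemma}
There is a subscheme $T\cong{\rm Spec}\,\C[g]/(g^n)$ of $Y$ such that
$G=Y'\times_YT$ is the divisor $nF_Y$ and is a flat family of conics in
$\PP^2\times T$. The module $M_Y$ is the kernel of the map
$$
\partial\colon H^0(\Omega_{Y'}(1))\to H^1(N^*(1))\to H^1(\cO_G(-1))
$$
given by {\rm(\ref{conormal})} and by restriction to the conormal sheaf
$\cO_G(-2)$ of $G$ in $\PP^2\times T$.
\end{stat}

\head{Proof}
Let $Z_k$ be the fundamental cycle of $Y_k$ and $\Sigma_k=Z_1+\dots+Z_k$. The
$Z_k$ decrease and have the same degree on $K$, so they agree outside the
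$(-2)$-curves. Take a general $g\in\m_Y$. The bundle
$\cO_{Z_{k+1}}(-\Sigma_k)$ has degree zero on all components, so it is trivial.
It is generated by $g^k$, which is a non-zero section. We obtain exact
sequences
$$
0\to\cO_{Z_{k+1}}\xrightarrow{\,g^k\,}\cO_{\Sigma_{k+1}}\to\cO_{\Sigma_k}\to0\;,
$$
and $H^0(\cO_{\Sigma_k})=\C[g]/(g^k)$. Put $\cO_T=H^0(\cO_{\Sigma_n})$.

Let $\rho\colon\widetilde Y\to Y'$. For $A=Z_k$ or $\Sigma_k$ the ring $\cO_Y$
maps onto $H^0(\cO_A)$. So $H^1(\cO(-A))=0$, and $\rho_*\cO_A$ is a quotient of
$\cO_{Y'}$. For $A=Z_k$ it defines a subscheme of the Cohen--Macaulay curve
$F_Y$ with the same multiplicities, that is, $F_Y$ itself. So
$\cO_G:=\rho_*\cO_{\Sigma_n}$ has a filtration with quotients
$g^k\cO_{F_Y}\cong\cO_{F_Y}$, $0\leq k<n$. Hence $G$ is the divisor $nF_Y$, and
it is flat over $T$. It is contained in $Y'\times_YT$ and has the same special
fibre, so by flatness the two are equal.

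The map $\partial$ kills $M_Y$. It is surjective, because the middle term of
(\ref{conormal}) has no $H^1$. Its target $H^1(\cO_G(-1))=H^1(\omega_G)$ has
dimension $n$. We conclude by Lemma \ref{M}.
\qed

\neu{cartier}
The remaining condition turns out to be local at $p'$.

\begin{stat}{Proposition}
One has $dx\otimes\gamma\in M_Y$ if and only if $G$ is not a Cartier divisor on
$Y'$ at $p'$.
\end{stat}

\head{Proof}
Take affine coordinates $s_1,s_2,s_3$ on $\PP^3$, centred at $p$, such that
$F_Y$ lies in the plane $s_3=0$. We may use $s_1,s_2$ as affine coordinates on
$\PP^2$ in the embedding $Y'\subset\PP^2\times\C^5$. Let $\eta\in\m_Y$ restrict
to a coordinate on $L$. The $s_i$ vanish on $L$ and $\eta$ vanishes on $F_Y$,
so $s_1,s_2,\eta$ are independent in the cotangent space at $p'$. They embed
$(Y',p')$ as a surface $h=0$ in $\C^3$, with $L$ as $\eta$-axis. On this
surface $x=\xi(s_1,s_2,\eta)$ with $\xi\in(s_1,s_2)^2$.

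We claim that $\xi(s_1,s_2,0)$ has order two. Choose a quadratic form
$Q(s_1,s_2,s_3)$ in $\cI_p$ with $Q(s_1,s_2,0)\neq0$. On $Y'$ we have $Q=vx$
with $v$ regular. As a series in $s_1,s_2,\eta$, the function $s_3$ lies in
$(s_1,s_2)$. It has no linear term, since it vanishes on $F_Y$. So $Q$ becomes
a series of order two, and $Q-v\xi\in(h)\cap(s_1,s_2)^2$. By normality
$h\notin(s_1,s_2)^2$, so $Q-v\xi$ has order at least three. This proves the
claim.

Extend $x$ and $\eta$ to $\C^5$. The function $x-\xi$ vanishes on $Y'$ near
$p'$. By the claim its restriction $u$ to $\PP^2\times T$ is a local equation
of $G$. The tensor $dx\otimes\gamma$ lifts to the middle term of
(\ref{conormal}) as $dx\otimes\gamma$ outside $L$, and as $d\xi\otimes\gamma$
near $L$. So $\partial(dx\otimes\gamma)\in H^1(\omega_G)$ is the class of the
principal part of $u\gamma$ at $p'$. It vanishes if $\gamma|_G$ is regular at
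$p'$. Conversely, if it vanishes, then the residue of $\varphi u\gamma$ at $p'$
is zero for all $\varphi\in H^0(\cO_G)$, in particular for the powers of
$\eta$. It is also zero for $\varphi\in(s_1,s_2)$, as $\varphi\gamma$ is then
regular. So it is zero for all $\varphi\in\cO_{G,p'}$, and by local duality
$\gamma|_G$ is regular.

It remains to see when $\gamma|_G$ is regular. The function $x$ generates the
maximal ideal of $T$: otherwise $n\geq2$ and $x$ vanishes on $2F_Y$, giving
$K\cdot Z\geq4$. So on $G$ we have $\eta\in(x)\subset(s_1,s_2)$. The curve
$G\subset\C^3$ is Gorenstein, hence a complete intersection. After a change of
the coordinate $\eta$ its ideal is therefore $(\eta,k)$, with
$k=s_1k_1+s_2k_2\in\C\{s_1,s_2\}$. We may assume that $s_2$ does not divide
$k$. As $h$ vanishes on $G$ and on $L$,
$$
h=ak+(b_1s_1+b_2s_2)\eta\;.
$$
So $G$ is Cartier if and only if $a$ is a unit. The module $\cO(L)/\cO$ is
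generated by $(ak_1+b_1\eta)/s_2$, which restricts to $ak_1/s_2$ on $G$. Now
$k_1/s_2=-k_2/s_1$ is not in $\cO_G$, but its product with any non-unit is. So
$\gamma|_G$ is regular if and only if $a$ is not a unit.
\qed

\neu{five}
The curves over $p'$ are those common to $\Delta$ and the support of $Z_Y$. A
divisor on a rational singularity is Cartier if and only if its numerical
pull-back is integral. We have therefore proved:

\begin{stat}{Theorem}
Let $X$ be rational of multiplicity five. If there is no thick configuration,
then $c(X)=0$. If there is a thick configuration $\Delta$, then $c(X)=1$, with
the following exception, in which $c(X)=0$: the blow-up $\hX$ has a quadruple
point $Y$, with $n$ infinitely near quadruple points including $Y$, and there
is an integral cycle $D$ on $\Delta'=\Delta\cap|Z_Y|$ with
$$
(nZ_Y+D)\cdot E_i=0\qquad\mbox{for all }E_i\subset\Delta'\;.
$$
\end{stat}

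\head{Example}
A $(-2)$-curve meeting three $(-3)$-curves has $c(X)=1$. The exception occurs
for a central $(-2)$-curve with arms $(-3,-2)$, $(-3,-2)$ and $(-2,-3)$. There
$Y$ is the chain $(-3,-2,-3)$, $n=1$ and $D=0$.

\section{Multiplicity six and higher}

\neu{graph}
Consider the following graph, in which the dots are $(-2)$-curves, $A$ and $B$
are $(-3)$-curves, and $H^2=-b$.
$$
\unitlength=30pt
\def\ci{\circle*{0.2}}
\def\sq{\makebox(0,0){\rule{7pt}{7pt}}}
\begin{picture}(6,3)(0,-1.5)
\put(0,0){\line(1,0){3}}
\put(2,-1){\line(0,1){2}}\put(3,-1){\line(0,1){2}}
\put(3,1){\line(1,0){3}}\put(3,-1){\line(1,0){3}}
\put(0,0){\sq}\put(1,0){\ci}\put(2,0){\sq}\put(3,0){\sq}
\put(2,1){\ci}\put(2,-1){\ci}
\multiput(3,1)(1,0){4}{\ci}\multiput(3,-1)(1,0){4}{\ci}
\put(0,.4){\makebox(0,0){$H$}}\put(1,.4){\makebox(0,0){$C_0$}}
\put(2.3,.35){\makebox(0,0){$A$}}\put(3.4,0){\makebox(0,0){$B$}}
\put(5,1.4){\makebox(0,0){$C_+$}}\put(5,-.6){\makebox(0,0){$C_-$}}
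\end{picture}
$$
Let $\Gamma_{m,b}$ consist of $m$ copies of it, glued along the vertex $H$. We
assume that $b>2m$ or $(m,b)=(1,2)$.

Start with the reduced cycle and add, in each copy, $A$, $C_0$, $B$ and the
first three curves of both long arms. Each curve meets the preceding cycle with
intersection number one. The result $Z$ has degree $-1$ on $C_0$ and $C_\pm$,
degree $2m-b$ on $H$, and degree zero elsewhere. By {\sc Laufer}'s criterion
\cite{La} the graph is rational, and $d=4m+b$.

On $\hX$ each copy gives three double lines $C_0,C_+,C_-$ through a quadruple
point $Y$. The other singularities are an $A_1$ on each $C_\pm$, and an $A_1$
on $C_0$ if $b=2$. The infinitely near points of $Y$ of multiplicity at least
three have multiplicities $4,4,3$, so $\dim T^2_Y=6$.

\neu{model}
We construct $Y$ from $\C\times\PP^1$, with coordinates $(g,w)$. Put
$w_\pm=1\pm g$ and $A=\{g=0\}$. Over $g=0$ blow up twice along each of the
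sections $w=0$ and $w=\infty$. Blow up the point $(0,1)$, creating $B$, and
then three more times along each section $w=w_\pm$. The fibre $g=0$ is now
reduced, with four $(-1)$-curves at its ends. The other curves contract to $Y$.

The functions
$$
z_\infty=g^2w\;,\qquad z_0=g^2/w\;,\qquad z_\pm=g^4/(w-w_\pm)
$$
are regular on $Y$. Each is a coordinate on one of the four branches of the
reduced curve $g=0$, and vanishes on the other three. So together with $g$ they
generate $\m_Y$. With $\theta=dg\wedge dw$, the forms $\theta/w$ and
$\theta/(w-w_\pm)$ lie in $\omega_Y$. By partial fractions so do the forms
$\theta/(w(w-w_\pm))$.

For $a\in\C\setminus\{0,1\}$ let $C_0$ be the curve $w=a$, and let $C_\pm$ be
the branch of $g=0$ with coordinate $z_\pm$. By plumbing we complete these
three discs to $(-2)$-curves and add the remaining curves. Doing this with
parameters $a_1,\dots,a_m$ in the $m$ copies, and contracting, we obtain a
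singularity $X(a_1,\dots,a_m)$ with graph $\Gamma_{m,b}$. On $\widetilde Y$ the
function
$$
x=g^2(w-a)^2/w
$$
has divisor $Z$, so it is a local equation of $C$.

Put $D=C_0+C_++C_-$. At $Y$ this curve consists of three coordinate axes. An
element of $\omega_Y(D)/\omega_Y=\omega_D$ is a triple of $1$-forms with at
most simple poles, whose residues $\rho_0,\rho_+,\rho_-$ have sum zero. Let $V$
be the submodule of classes $\gamma$ with $dx\otimes\gamma\in M_Y$.

\begin{stat}{Lemma}
The module $V$ contains $\omega_{C_0}$, and $\rho_0=0$ on $V$. If $a\neq-1$,
then all three residues vanish on $V$. If $a=-1$, then $V$ contains
$\omega_{C_+\cup C_-}$.
\end{stat}

\head{Proof}
Let $E$ be the reduced exceptional curve of $\widetilde Y$. As
$H^0(\omega_{E+D})=\omega_D$ and $H^1(\omega_{\widetilde Y})=0$, every
$\gamma\in\omega_Y(D)$ is a section of $\omega_{\widetilde Y}(E+D)$. By the
residue theorem on the tree $E+D$ it has a pole along $A$ if $\rho_0\neq0$, and
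a pole along $B$ if any residue is non-zero.

The $w$-derivatives of the five generators of $\m_Y$ vanish to order at least
two along $A$ and $B$. If $dx\otimes\gamma\in M_Y$, the same holds for
$$
\frac{\partial x}{\partial w}\,\gamma=g^2\,\frac{w^2-a^2}{w^2}\,\gamma\;.
$$
So $\gamma$ is regular along $A$. As $w=1$ on $B$, it is also regular along $B$
unless $a=-1$. This proves the statements about residues.

For $u,v\in\C\{g\}$ the function $\Phi=g^2(w-u)(w-v)/w$ satisfies
$$
d\Phi=(w-v)\,d(g^2-uz_0)+\frac{w-u}w\,d(z_\infty-vg^2)
-2g\,\frac{(w-u)(w-v)}w\,dg\;.
$$
Take first $u=v=a$, so $\Phi=x$. The form $\gamma_0=\theta/((w-a)(w-w_+))$
generates $\omega_{C_0}$, and its products with the three coefficients lie in
$\omega_Y$. So $\gamma_0\in V$.

Take next $u=w_+$ and $v=w_-$. The form
$$
\gamma_1=\frac\theta{(w-w_+)(w-w_-)}
=\frac12\,\frac{dg}g\wedge d\log\frac{w-w_+}{w-w_-}
$$
generates $\omega_{C_+\cup C_-}$, and in the same way
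$d\Phi\otimes\gamma_1\in M_Y$. For $a=-1$ we have $x-\Phi=g^2(4+z_0)$. As
$g\gamma_1\in\omega_Y$, it follows that $\gamma_1\in V$.
\qed

\neu{sharp}
Let $\kappa$ be the number of indices $j$ with $a_j=-1$.

\begin{stat}{Proposition}
For $X=X(a_1,\dots,a_m)$ one has $c(X)=\kappa$ if $(m,b)=(1,2)$, and
$c(X)=m+\kappa$ if $b>2m$.
\end{stat}

\head{Proof}
On $\hX$ the curve $C-C_\red$ is the disjoint union of the $m$ curves $D$, so
$W$ is a direct sum of subspaces of the $H^0(\omega_D(-2C))$. An element of
$H^0(\omega_D(-2C))$ is a triple of sections of $\cO_{\PP^1}(1)$, one on each
line, whose values at $Y$ are the residues and have sum zero. By the Example in
(\ref{def}) smooth points of $\hX$ impose no condition, and an $A_1$-point
imposes the vanishing of the section at that point. The conditions at $Y$ are
given by Lemma \ref{model}.

The section on $C_0$ has to vanish at $Y$, and also at a second point if $b=2$.
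It contributes $1$ if $b>2m$, and $0$ if $b=2$. The sections on $C_\pm$ vanish
at the $A_1$-points, so they are determined by $\rho_+=-\rho_-$. They
contribute $1$ if $a=-1$, and $0$ otherwise.
\qed

For $\Gamma_{1,2}$, of multiplicity six, we find $\dim T^2_X=21$ for $a\neq-1$
and $\dim T^2_X=22$ for $a=-1$. So in this multiplicity the graph does not even
decide whether $c(X)$ vanishes. For each $d\geq7$ the term $c(X)$ takes the
values $1$ and $2$ on $\Gamma_{1,d-4}$. On the other hand, blowing up does not
increase the multiplicity, so for $d\leq5$ all terms in (\ref{sums}) are given
by Corollary \ref{cor} and Theorem \ref{five}. Together this gives:

\begin{stat}{Theorem}
The resolution graph determines $\dim T^2_X$ for all rational surface
singularities of multiplicity $d$ if and only if $d\leq5$. The same holds for
$\cod X$. For each $d\geq6$ both numbers vary for a graph whose blow-up has one
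quadruple point and otherwise only ordinary double points.
\end{stat}

\begin{thebibliography}{BKR}
\parskip=0pt

\bibitem[A]{A} M. Artin, {\sl On isolated rational singularities of
surfaces}. Amer. J. Math. {\bf 88} (1966), 129--136.

\bibitem[BC]{BC} K. Behnke and J. A. Christophersen, {\sl Hypersurface
sections and obstructions (rational surface singularities)}. Compositio Math.
{\bf 77} (1991), 233--268.

\bibitem[BKR]{BKR} K. Behnke, C. Kahn and O. Riemenschneider,
{\sl Infinitesimal deformations of quotient surface singularities}. Banach
Center Publ. {\bf 20} (1988), 31--66.

\bibitem[BK]{BK} K. Behnke and H. Kn\"orrer, {\sl On infinitesimal
deformations of rational surface singularities}. Compositio Math. {\bf 61}
(1987), 103--127.

\bibitem[BW]{BW} D. Burns and J. Wahl, {\sl Local contributions to global
deformations of surfaces}. Invent. Math. {\bf 26} (1974), 67--88.

\bibitem[CG]{CG} J. A. Christophersen and T. S. Gustavsen, {\sl On
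infinitesimal deformations and obstructions for rational surface
singularities}. J. Algebraic Geom. {\bf 10} (2001); arXiv:math/9903058.

\bibitem[G]{G} T. S. Gustavsen, {\sl On the cotangent cohomology of rational
surface singularities with almost reduced fundamental cycle}.
arXiv:math/0312278.

\bibitem[dJ]{dJ} T. de Jong, {\sl Determinantal rational surface
singularities}. Compositio Math. {\bf 113} (1998), 67--90.

\bibitem[JS1]{JS1} T. de Jong and D. van Straten, {\sl On the base space of a
semi-universal deformation of rational quadruple points}. Ann. of Math.
{\bf 134} (1991), 653--678.

\bibitem[JS2]{JS2} T. de Jong and D. van Straten, {\sl On the deformation
theory of rational surface singularities with reduced fundamental cycle}.
J. Algebraic Geom. {\bf 3} (1994), 117--172.

\bibitem[La]{La} H. Laufer, {\sl On rational singularities}. Amer. J. Math.
{\bf 94} (1972), 597--608.

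\bibitem[Li]{Li} J. Lipman, {\sl Rational singularities, with applications to
algebraic surfaces and unique factorization}. Publ. Math. IH\'ES {\bf 36}
(1969), 195--279.

\bibitem[P]{P} H. Pinkham, {\sl Normal surface singularities with $\C^*$
action}. Math. Ann. {\bf 227} (1977), 183--193.

\bibitem[S1]{S1} J. Stevens, {\sl Partial resolutions of rational quadruple
points}. Internat. J. Math. {\bf 2} (1991), 205--221.

\bibitem[S2]{S2} J. Stevens, {\sl Higher cotangent cohomology of rational
surface singularities}. Compositio Math. {\bf 140} (2004), 528--540;
numbering as in arXiv:math/0204048.

\bibitem[W]{W} J. Wahl, {\sl Equations defining rational singularities}. Ann.
Sci. \'Ecole Norm. Sup. (4) {\bf 10} (1977), 231--263.

\end{thebibliography}

\end{document}
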